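\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}

\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathscr D}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\grad}{grad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Loop equations without semisimplicity]{Solutions of the Loop Equations of Arbitrary Generalized Frobenius Manifolds}
\author{Claude}
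\date{Autonomous unpublished manuscript}
\keywords{Generalized Frobenius manifold, loop equation, Virasoro symmetries, semisimplicity}

\begin{abstract}
We show that the loop equation of every generalized Frobenius manifold, semisimple or not, has a solution in all genera near a generic point of the jet space. Its genus $g$ term can be chosen to depend on jets of order at most $3g-2+r$, where $r$ depends only on the manifold and is zero in the semisimple case. The solution is unique up to constants if and only if the manifold is semisimple.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Frobenius manifold \cite{Du} encodes the genus zero part of a two-dimensional topological field theory, and it carries an integrable hierarchy of hydrodynamic type, the Principal Hierarchy. Dubrovin and Zhang \cite{DZ99,DZ} proposed to recover the higher genera by requiring the Virasoro symmetries of this hierarchy to act linearly on the tau function. The requirement becomes an equation, the loop equation, for a series
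\[\Delta\F=\sum_{g\ge1}\ve^{2g-2}\F_g(v,v_x,v_{xx},\dots)\]
whose terms are functions of finitely many jets. They proved that it has exactly one solution, up to constants, when the manifold is semisimple. Another proof of uniqueness was given by Getzler \cite{Ge}.

Liu, Qu and Zhang \cite{LQZ} derived the loop equation for generalized Frobenius manifolds, whose unity need not be flat. Liu, Qu, Wang and Zhang \cite[Theorems 3.9 and 3.15]{LQWZ} then proved that in the semisimple case it again has a unique solution, with $\F_g$ of order $3g-2$. The later results on the behaviour of this solution under Legendre transformations \cite{LQZ2}, and on Virasoro constraints in all genera for cohomological field theories with vacuum \cite{GZ}, also assume semisimplicity. Without that assumption, the genus one constraints were studied by X.~Liu \cite{Liu} and by Guo and Zhang \cite{GZ}, and the constraints in all genera have been established for particular geometric theories, see for example \cite{OP,OA}. To our knowledge, it was not known whether the loop equation of a general Frobenius manifold can be solved, even when the unity is flat.

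In this paper we remove the semisimplicity assumption from the existence theorem, and we show that it cannot be weakened in the uniqueness theorem. Let $M$ be any complex analytic generalized Frobenius manifold, with flat or non-flat unity.
\begin{itemize}
\item There is an integer $r\ge0$, depending only on $M$, such that near a generic point of $J^{r+1}(M)$ the loop equation has a solution with
\[\F_g=\F_g\bigl(v,v_x,\dots,v^{(3g-2+r)}\bigr),\qquad g\ge1.\]
The $\F_g$ are polynomial in the jets of order greater than $r+1$, and their coefficients are meromorphic on a neighbourhood independent of $g$. If $M$ is semisimple, or if its grading operator vanishes, then $r=0$ (Theorem \ref{thm:exist}).
\item The solution is unique up to constants if and only if $M$ is semisimple. Otherwise an arbitrary function can be chosen in every genus (Theorem \ref{thm:unique}).
\end{itemize}
The order bound is optimal up to the constant $r$, since for the KdV hierarchy $\F_g$ has order exactly $3g-2$. We do not know whether one can always take $r=0$. Along the way we prove the formula for the genus one term conjectured in \cite[Remark 3.11]{LQWZ}.

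As in \cite{DZ,LQWZ}, the Virasoro relations make the right-hand side of the genus $g$ equation a cocycle. The same mechanism underlies the quantum Airy structures of \cite{KS}. In those works the vector fields on the left-hand side span the tangent space, and we shall see that this fails for every non-semisimple $M$. One must then show that the cocycle vanishes on the isotropy algebras of these vector fields. We do so in Givental's loop space formalism \cite{Gi}, using the operator $D$ that also defines the ancestor Virasoro operators of \cite{GZ}. The new ingredient is a filtration built from the formal decomposition of $D$, which controls both sides of the equation at once.

In Sect.\,2 we express the loop equation through $D$. The filtration is constructed in Sect.\,3, and the two theorems are proved in Sect.\,4. Sect.\,5 contains an example, and Sect.\,6 lists what remains open.

\section{The loop equation of a generalized Frobenius manifold}

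Let $M$ be a connected complex generalized Frobenius manifold of dimension $n$ \cite{LQZ}, with flat metric $\langle\,,\rangle$, unity $e$, Euler field $E$ and grading operator $\mu$. We allow $e$ to be flat. We work in flat coordinates $v^\gamma$, regard vector fields as $\C^n$-valued functions, and sum over repeated Greek indices. Let $C_X$ be multiplication by $X$, let $C_\gamma=C_{\p_\gamma}$, and put $\U=C_E$. The $C_X$ are symmetric and commute, $\mu$ is constant and skew-symmetric, and
\begin{equation}\label{basic}
\p_\al C_\beta=\p_\beta C_\al,\qquad \p_X\U=C_X+[C_X,\mu].
\end{equation}
For a polynomial $f$, the vector field $f(E)$ is computed in the Frobenius algebra. Where the number of distinct eigenvalues $u_i$ of $\U$ is maximal, they are locally holomorphic and
\begin{equation}\label{eig}
\p_{f(E)}u_i=f(u_i).
\end{equation}
Indeed, \eqref{basic} gives $\p_{f(E)}\tr\U^k=k\tr(\U^{k-1}f(\U))$ for all $k\ge1$, and \eqref{eig} follows by a Vandermonde argument.

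\subsection{Periods and the loop equation}
Let $p_\al(v;\lm)$ be a basis of periods with Gram matrix $(G^{\al\beta})$. Put $\phi_\al=\grad p_\al$ and $\phi_\al^{(k)}=(-\p_\lm)^k\phi_\al$. The Gauss--Manin equations and the definition of the Gram matrix give
\begin{gather}
\p_X\phi_\al^{(k)}=X\cdot\phi_\al^{(k+1)},\qquad
(\U-\lm)\phi_\al^{(k+1)}+(\mu+k+\tfrac12)\phi_\al^{(k)}=0,\label{GM}\\
G^{\al\beta}\phi_\al\langle\phi_\beta,X\rangle=(\U-\lm)^{-1}X.\label{gram}
\end{gather}
Let $K=K(\lm)$ be the vector field on the jet space given by
\begin{equation}\label{Kdef}
Kv^{(s)}=(s+1)\p_x^s(E-\lm e)^{-1}+\sum_{k=1}^sk\binom{s+1}{k+1}G^{\al\beta}(\p_x^{s-k}\phi_\al)\,\p_x^k\p_\lm p_\beta .
\end{equation}
Let $\delta_\al$ be the derivation that commutes with $\p_x$ and satisfies $\delta_\al v=\p_x\phi_\al$, and put
\[P=\tfrac12G^{\al\beta}\delta_\al\delta_\beta,\qquad
T=\tfrac12G^{\al\beta}\,\p_\lm p_\al*\p_\lm p_\beta-\frac1{4\lm^2}\tr\bigl(\tfrac14-\mu^2\bigr).\]
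Of the star product we only use that $T$ is a series $\sum_{m\ge-1}T_m\lm^{-m-2}$ of functions on $M$ with $\grad T=\frac12G^{\al\beta}\phi^{(1)}_\al\cdot\phi^{(1)}_\beta$. We define $K_m$ and $P_m$ by the same expansion at $\lm=\infty$. Since $\delta_\al\delta_\beta v=\p_x(\phi^{(1)}_\al\cdot\phi^{(1)}_\beta\cdot v_x)$, the loop equation \cite[Theorem 3.2]{LQWZ} takes the form
\begin{equation}\label{loop}
\LL_m\,e^{\Delta\F}=0,\qquad \LL_m=K_m-T_m-\ve^2P_m,\qquad m\ge-1.
\end{equation}

We use one fact from the derivation of this equation, valid without semisimplicity:
\begin{equation}\label{vir}
[\LL_m,\LL_k]=(m-k)\LL_{m+k}.
\end{equation}
Namely, it is shown in \cite[Sect.\,3.1]{LQWZ} that $\LL_m$ is obtained from $L_m-\p/\p s_m$ by conjugating with the genus zero tau function. Here $L_m$ are the Virasoro operators and $\p/\p s_m$ the Virasoro symmetries, and
\[[L_m,L_k]=(m-k)L_{m+k},\quad \Bigl[L_m,\frac\p{\p s_k}\Bigr]=0,\quad
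\Bigl[\frac\p{\p s_m},\frac\p{\p s_k}\Bigr]=(k-m)\frac\p{\p s_{m+k}}.\]
For flat unity see \cite{DZ99} and \cite[Sect.\,3.10]{DZ}.

For a polynomial $f=\sum f_m\lm^{m+1}$ whose coefficients are functions on $M$, put $K_f=\sum f_mK_m$, and define $T_f$ and $P_f$ likewise. By \eqref{vir},
\begin{equation}\label{bracket}
[K_f,K_h]=K_{[f,h]},\qquad [f,h]:=f'h-fh'+K_f(h)-K_h(f),
\end{equation}
where the prime is $\p_\lm$, and $K_f(h)$ means that $K_f$ acts on the coefficients of $h$.

\subsection{Coordinates on the jet space}
We use $\C^n$-valued formal Laurent series in $z$. We write $[x]_k$ for the coefficient of $z^k$ in $x$, and $x_+$ for the part with $k\ge0$. Define
\[D=\U+z\bigl(z\p_z+\mu+\tfrac32\bigr),\qquad \nabla_X=\p_X-z^{-1}C_X,\qquad (x,y)=\bigl[\langle x(-z),y(z)\rangle\bigr]_{-2}.\]
The pairing is symmetric, $D$ is self-adjoint, $z^{-1}$ is skew-adjoint, and $[z^{-1},D]=1$. By \eqref{basic}, the connection $\nabla$ is flat, preserves the pairing and commutes with $D$. Put $R=(\lm-D)^{-1}$.

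\begin{lem}\label{lem:kernel}
For $k,l\ge-1$ we have $G^{\al\beta}\phi_\al^{(k+1)}\langle\phi_\beta^{(l+1)},X\rangle=(-1)^l[Rz^{-l-2}X]_k$.
\end{lem}
\begin{proof}
For $k=l=-1$ this is \eqref{gram}. For $l=-1$ both sides satisfy the recursion $(\U-\lm)y_k+(\mu+k+\frac12)y_{k-1}=0$, $k\ge0$, so they agree. Both sides also satisfy $-\p_\lm y_{k,l}=y_{k+1,l}+y_{k,l+1}$, the right one because $-\p_\lm R=R^2=[z^{-1},R]$. Now use induction on $l$.
\end{proof}

The vector fields $e_k=\p_e^ke$ satisfy $\p_Xe_k=X\cdot e_{k+1}$ \cite[Lemma 3.2]{LQZ}. Thus $\mathbf e=\sum_{k\ge0}e_kz^k$ satisfies $\nabla_X\mathbf e=-z^{-1}X$. Let $J^N_*\subset J^N(M)$ be the open set where $v_x$ is invertible in the Frobenius algebra. For a derivation $\delta$ of the jet functions put $\nabla_\delta=\delta-z^{-1}C_{\delta v}$, and write $\nabla_x$ for $\nabla_{\p_x}$. Define $w=\sum_{k\ge0}w_kz^k$ by $\nabla_x(zw)=\mathbf e$, that is,
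\[w_0=-v_x^{-1},\qquad w_k=v_x^{-1}\cdot(\p_xw_{k-1}-e_k).\]
Then $w_k$ is polynomial in $v_{xx},\dots,v^{(k+1)}$, and $(v,w_0,\dots,w_{N-1})$ are coordinates on $J^N_*$. The coefficients of
\[\omega(\delta):=\nabla_\delta(zw)=z\,\delta w-\delta v\cdot w\]
form a coframe on $J^\infty_*$.

\begin{prop}\label{prop:omega}
We have $\omega(\delta_\al)=\iota_\al:=\sum_{k\ge0}\phi_\al^{(k+1)}z^k$ and $\omega(K)=Rw$.
\end{prop}
\begin{proof}
Flatness of $\nabla$ gives, for every $\delta$,
\begin{equation}\label{structure}
\nabla_x\,\omega(\delta)=-z^{-1}\delta v-\omega([\delta,\p_x]).
\end{equation}
As $v_x$ is invertible, $\nabla_x$ is injective. So it suffices to check \eqref{structure} for the proposed values.

Call a series $\xi=\sum_{k\ge-1}\xi_kz^k$ of vector fields on $M$ a \emph{chain} if $[\nabla_X\xi]_k=0$ for all $X$ and all $k\ge-1$. Let $\delta_\xi$ commute with $\p_x$ and satisfy $\delta_\xi v=\p_x\xi_{-1}=v_x\cdot\xi_0$. Then $\nabla_x\xi_+=-z^{-1}\delta_\xi v$, so $\omega(\delta_\xi)=\xi_+$. By \eqref{GM}, $z^{-1}\phi_\al+\iota_\al$ is a chain, which proves the first formula.

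Next put $b_\beta=\p_\lm p_\beta$, $\zeta=Rz^{-1}\mathbf e$ and $\xi=-\zeta+G^{\al\beta}b_\beta(z^{-1}\phi_\al+\iota_\al)$. For $k\ge-1$, Lemma \ref{lem:kernel} gives
\[[\nabla_X\xi]_k=[Rz^{-2}X]_k-G^{\al\beta}\phi_\al^{(k+1)}\langle\phi_\beta^{(1)},X\rangle=0,\]
so $\xi$ is a chain. From \eqref{Kdef} and the identity $k\binom{s+2}{k+1}-k\binom{s+1}{k+1}-(k-1)\binom{s+1}k=\binom{s+1}k$ we get
\[Kv^{(s+1)}-\p_xKv^{(s)}=\p_x^{s+1}\bigl((E-\lm e)^{-1}+G^{\al\beta}b_\beta\phi_\al\bigr)-G^{\al\beta}b_\beta\,\p_x^{s+1}\phi_\al .\]
This says that $[K,\p_x]=\delta_\xi-G^{\al\beta}b_\beta\delta_\al$, whence $\omega([K,\p_x])=-\zeta_+$. Since $Kv=-[\zeta]_{-1}$, the right-hand side of \eqref{structure} for $\delta=K$ equals $\zeta=\nabla_x(Rw)$.
\end{proof}

For a Laurent series $\ell$ of vector fields on $M$ put $\hat\ell=(\ell,zw)$. This is a linear function of $w$, and it vanishes if $\ell$ contains no powers of $z$ below $z^{-2}$. For every $\delta$,
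\begin{equation}\label{dl}
\delta\hat\ell=(\ell,\omega(\delta))+\delta v^\gamma\,\widehat{\nabla_\gamma\ell}.
\end{equation}
Let $H_-$ be the space of series containing only powers $z^k$ with $k\le-2$. A function $F$ of finitely many jets has a unique gradient $\Gamma F$ with values in $H_-$ such that $\delta F=(\Gamma F,\omega(\delta))$ for all $\delta$. In particular, with $\p^\gamma$ the basis dual to $\p_\gamma$,
\begin{equation}\label{Gamma}
\Gamma v^\gamma=z^{-2}v_x\cdot\p^\gamma,\qquad \Gamma\hat\ell=\ell+\widehat{\nabla_\gamma\ell}\;\Gamma v^\gamma\quad(\ell\in H_-).
\end{equation}

\begin{cor}
Put $A_f=\nabla_{f(E)}+z^{-1}f(D)$. Then
\begin{equation}\label{Kf}
\omega(K_f)=f(D)w,\qquad K_fv=-f(E),\qquad K_f\hat\ell=-\widehat{A_f\ell}.
\end{equation}
If $\Gamma F=\sum_iF_i\ell_i$, where the $F_i$ are functions and the $\ell_i\in H_-$ depend only on $v$, then
\begin{align}
2P_fF&=\sum_i\Bigl((\Gamma F_i,f(D)\ell_i)+F_i\,(\Gamma v^\gamma,f(D)\nabla_\gamma\ell_i)\Bigr),\label{Pf}\\
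e^{-F}P_f\,e^F&=P_fF+\tfrac12(\Gamma F,f(D)\Gamma F).\label{Pexp}
\end{align}
\end{cor}
\begin{proof}
The formulas \eqref{Kf} follow from Proposition \ref{prop:omega}, \eqref{Kdef} and \eqref{dl}. For $\ell,\ell'\in H_-$, Lemma \ref{lem:kernel} gives $G^{\al\beta}(\ell,\iota_\al)(\ell',\iota_\beta)=(\ell,R\ell')$, which proves \eqref{Pexp}. Moreover $\nabla_X\iota_\beta=-z^{-1}X\cdot\phi^{(1)}_\beta$ is orthogonal to $H_-$. Applying $\delta_\al$ to $\delta_\beta F=\sum F_i(\ell_i,\iota_\beta)$ therefore gives
\[\delta_\al\delta_\beta F=\sum_i\Bigl((\Gamma F_i,\iota_\al)(\ell_i,\iota_\beta)+F_i(\Gamma v^\gamma,\iota_\al)(\nabla_\gamma\ell_i,\iota_\beta)\Bigr),\]
and \eqref{Pf} follows.
\end{proof}

\subsection{The genus one term}
The next formula is the one conjectured in \cite[Remark 3.11]{LQWZ}. Its right-hand side is familiar from the genus one Virasoro constraints \cite{DZ99,Liu,GZ}.

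\begin{prop}\label{prop:T}
Let $S=(\U-\lm)^{-1}$. For every $M$,
\begin{equation}\label{trace}
T=\tfrac14\tr(S\mu S\mu)-\tfrac1{16}\tr S^2.
\end{equation}
Consequently $T_f=0$ whenever $f(D)$ maps constant vectors to series divisible by $z^2$.
\end{prop}
\begin{proof}
Denote the right-hand side of \eqref{trace} by $\widetilde T$. By \eqref{GM} and \eqref{gram},
\[2\p_XT=\tr\bigl(C_XS(\tfrac12+\mu)S(\tfrac12-\mu)S\bigr)=\tfrac14\tr(C_XS^3)-\tr(C_XS^2\mu S\mu).\]
Using $\p_XS=-S(C_X+[C_X,\mu])S$ and $S[C_X,\mu]=[C_X,S\mu]$, we find the same value for $2\p_X\widetilde T$. Hence the differences $T_m-\widetilde T_m$ are constants. In particular $T_{-1}$ and $T_0$ are constants. At $\ve=0$, relation \eqref{vir} gives
\begin{equation}\label{Tcoc}
K_mT_k-K_kT_m=(m-k)T_{m+k},
\end{equation}
so $\p_ET_k=kT_k$ and $\p_eT_1=2T_0$. The $\widetilde T_k$ satisfy the same equations, because $\p_E\U=\U+[\U,\mu]$ and $\p_e\U=1$. So all the constants vanish.

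Finally, $[RX]_1=S(\mu+\frac32)SX$ for a constant vector $X$, and $\tr(\mu S^2)=0$. Thus $T=\frac14\tr\bigl((\mu-\frac16)S(\mu+\frac32)S\bigr)$, which gives the last assertion.
\end{proof}

\section{A filtration adapted to the operator $D$}

Fix a coordinate polydisc $M_0$ on which the distinct eigenvalues of $\U$ are holomorphic and never coincide. Let $\KK$ be its field of meromorphic functions, and put $H=\KK^n((z))$ and $L=\KK^n[[z]]$.

\subsection{The slope decomposition}

\begin{lem}\label{lem:slope}
There is an orthogonal decomposition $H=\bigoplus_jH_j$ into nonzero $\KK((z))$-subspaces, stable under $D$ and $\nabla$, with the following property. To each $j$ belong an eigenvalue $u(j)$ of $\U$ and a rational number $a_j\in(0,1]$ such that $t_j=D-u(j)$ satisfies
\[\val(t_jx)\ge\val x+a_j,\qquad x\in H_j.\]
If $a_j<1$, equality holds and $t_j$ is bijective on $H_j$. Here $\val$ is a valuation on $H$ that differs by a bounded amount from the order in $z$ and satisfies $\val(zx)=\val x+1$.
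\end{lem}
\begin{proof}
We apply the Levelt--Turrittin theorem \cite{Le}, \cite[Theorem 3.1]{PS}. After a finite extension of $\KK$ and adjunction of some $z^{1/b}$, the space $H$ splits canonically into blocks, each with a basis in which $D=z^2\p_z+\psi+zA_\psi$. Here $A_\psi$ is a matrix independent of $z$, and the $\psi$ are distinct scalar Laurent polynomials in $z^{1/b}$ with exponents less than $1$. Let $\val x$ be the least order of the coordinates of $x$ in these bases.

The characteristic polynomial $\chi$ of $\U$ satisfies $\chi(D)z^kL\subset z^{k+1}L$. Hence each $\psi$ has no negative exponents, and $u=\psi(0)$ is a root of $\chi$. Let $a$ be the order of $\psi-u$, with $a=1$ if $\psi=u$. The sum of the blocks with given $(u,a)$ is Galois invariant, so it descends to a subspace $H_j$ of $H$. The assertions on $t_j$ can be read off from the normal form.

Let $i\ne j$. After interchanging $i$ and $j$ if necessary, $t=t_i$ is bijective on $H_j$ and raises $\val$ there by exactly some $a'<a_i$: take $a'=0$ if $u(i)\ne u(j)$, and $a'=a_j$ otherwise. Let $\Phi$ be a $\KK((z))$-linear map commuting with $D$. For $x\in H_i$ and $y\in H_j$,
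\[(\Phi x,y)=(\Phi t^kx,t^{-k}y)=0\qquad(k\gg0),\]
because the sum of the two valuations tends to infinity. Taking $\Phi=1$ proves orthogonality. Let $\pi_j$ be the projection onto $H_j$. Taking $\Phi=\pi_j\nabla_X\pi_i$, which is $\KK((z))$-linear, gives $\pi_j\nabla_X\pi_i=0$. Since $\nabla$ preserves the pairing, also $\pi_i\nabla_X\pi_j=0$.
\end{proof}

\subsection{Construction of the filtration}
Let $b$ be a common denominator of the $a_j$. From now on the indices $p,q$ lie in $b^{-1}\mathbb Z$. Put
\[L_j=\pi_jL,\qquad \DD^j_p=\operatorname{span}_\KK\{z^{-i}t_j^k: i,k\ge0,\ i-a_jk\le p\},\qquad W_p^j=\DD_p^jL_j.\]
Each $L_j$ is a $D$-stable $\KK[[z]]$-lattice in $H_j$, and $\val$ is bounded below by $-p-\mathrm{const}$ on $W^j_p$. Since $[z^{-1},t_j]=1$ and $a_j\le1$, we have $\DD^j_p\DD^j_q\subset\DD^j_{p+q}$, and $\DD^j_p$ is closed under adjoints. Let $\kappa_j$ be the least $p$ with $(W_p^j,L_j)\ne0$. Choose $x\in L\cap H_j$ outside $zL$. Then $(z^{-2}x,L_j)=(z^{-2}x,L)\ne0$, so
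\begin{equation}\label{kappa}
\kappa_j\le2.
\end{equation}

\begin{lem}\label{lem:key}
For every $k\ge0$,
\[(W^j_p,t_j^kW^j_q)=0\quad\text{if }p+q<\kappa_j+a_jk,\qquad\text{and}\qquad (W^j_{\kappa_j+a_jk},t_j^kL_j)\ne0.\]
\end{lem}
\begin{proof}
We drop the index $j$, except on $L_j$. The first assertion follows by moving all operators to one side of the pairing. The second, once known for some $k$, follows for all smaller $k$ by moving factors $t$ to the left. So we may take $k$ large.

Suppose $a<1$, and write $a=a'/b$. The operator $\Theta=t^{bk}z^{-a'k}$ preserves $\val$ and lies in $\DD_0\cap t^k\DD_{ak}$. It is injective on the finite-dimensional space $\{\val\ge-m\}/\{\val\ge m\}$, so it maps the image of $W_\kappa$ in this space onto itself. Taking $m$ large, we get $(\Theta W_\kappa,L_j)\ne0$, hence $(t^kW_{\kappa+ak},L_j)\ne0$.

Suppose $a=1$. Then $\kappa$ is an integer. Put $\vartheta=z^{-1}t$, and let $Z=z^{-\kappa}$ if $\kappa\ge0$ and $Z=t^{-\kappa}$ if $\kappa<0$. We have
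\[W_0=\KK[\vartheta]L_j,\qquad \DD_\kappa=\DD_{\kappa-1}+Z\KK[\vartheta],\qquad \vartheta Z=Z(\vartheta-\kappa),\qquad\vartheta^*=1-\vartheta.\]
The form $B(x,y)=(x,Zy)$ on $W_0$ is therefore nonzero. It is symmetric or skew-symmetric, its radical has finite codimension, and
\[B(\vartheta x,y)+B(x,\vartheta y)=(1+\kappa)B(x,y).\]
So $\vartheta$ acts on the quotient of $W_0$ by the radical, and the mean of its eigenvalues there is $(1+\kappa)/2$. For $k\ge k_0:=\max(0,-\kappa)$,
\[z^{-\kappa-k}t^k=Z\prod_{i=k_0}^{k-1}(\vartheta+i).\]
If this product of factors $\vartheta+i$ annihilated the quotient, all eigenvalues would be integers $\le-k_0$. That is impossible, because $(1+\kappa)/2>-k_0$. Thus $(W_0,z^{-\kappa-k}t^kW_0)\ne0$. Since $t^kW_0=\KK[\vartheta]t^kL_j$, we conclude that $(W_{\kappa+k},t^kL_j)\ne0$.
\end{proof}

\begin{prop}\label{prop:filt}
There are an integer $r\ge0$, depending only on $M$, and an increasing filtration $(W_p)_{p\ge0}$ of $H$ by $\KK$-subspaces with the following properties.
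\begin{enumerate}
\item[(F1)] $L\subset W_0\subset z^{-r}L$ and $W_{p+1}=z^{-1}W_p$.
\item[(F2)] $DW_p\subset W_p$, $\nabla_XW_p\subset W_{p+1}$ and $A_fW_p\subset W_p$.
\item[(F3)] For $0\ne f\in\KK[\lm]$ there is a least $p\ge0$ with $(W_p,f(D)L)\ne0$. Denoting it by $N(f)$, we have
\[(W_p,f(D)W_q)=0\ \text{ if }p+q<N(f),\qquad f(D)W_p\subset W_{p+2-N(f)}\ \text{ if }p\ge N(f).\]
\end{enumerate}
If $M$ is semisimple or $\mu=0$, one can take $b=1$, $W_p=z^{-p}L$ and $r=0$.
\end{prop}
\begin{proof}
Put $W_p=\bigoplus_jW^j_p$. The inclusions in (F1) are clear. For $p\ge0$, a generator $z^{-i}t_j^kx$ of $W^j_{p+1}$ lies in $z^{-1}W^j_p$ if $i\ge1$, and in $L_j\subset z^{-1}W^j_p$ if $i=0$. This proves (F1). The construction is canonical and commutes with shrinking $M_0$. The polydiscs considered cover a connected set, so the least admissible $r$ does not depend on $M_0$.

The operators $\nabla_X$ and $A_f$ commute with $\pi_j$, and $\nabla_XL\subset z^{-1}L$, $A_fL\subset L$. Using \eqref{eig} we find
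\[[\nabla_X,t_j]=-\p_Xu(j),\qquad [A_f,z^{-1}]=-z^{-1}f'(D),\qquad [A_f,t_j]=f(D)-f(u(j)).\]
These lie in $\DD^j_{1-a_j}$, $\DD^j_1$ and $\DD^j_{-a_j}$ respectively, which gives (F2).

Write $f=(\lm-u(j))^{k_j}h_j$ with $h_j(u(j))\ne0$. The operator $h_j(D)$ lies in $\DD^j_0$. It maps $L_j$ onto itself, because $t_j$ is topologically nilpotent on $L_j$. By Lemma \ref{lem:key} and the orthogonality of the $H_j$,
\[N(f)=\max\bigl(0,\ \min_j(\kappa_j+a_jk_j)\bigr),\]
and the first part of (F3) holds. The second follows from $f(D)W^j_p\subset W^j_{p-a_jk_j}$ and \eqref{kappa}.

If $M$ is semisimple, $\U$ has simple spectrum on $M_0$, and $D$ is diagonalized by an element of $GL_n(\KK[[z]])$. Then $L=\bigoplus L_j$, $a_j=1$ and $t_jL_j\subset zL_j$, so $W_p=z^{-p}L$. If $\mu=0$, we take $W_p=z^{-p}L$ as the definition, and (F1), (F2) are clear. In this case $f(D)=\sum_kf^{(k)}(\U)\,(z^2\p_z+\frac32z)^k/k!$, and $z^2\p_z+\frac32z$ kills no integer power of $z$. If $k$ is least with $f^{(k)}(\U)\ne0$, then $N(f)=k+2$ and $f(D)z^sL\subset z^{s+k}L$ for all $s$. This gives (F3).
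\end{proof}

\section{The solution of the loop equation}

Outside a proper analytic subset of $M_0$, the finitely many spaces $W_p/L$ with $0\le p<1$ come from holomorphic vector subbundles. By (F1), all the $W_p$ then do. We replace $M_0$ by any polydisc in this dense open set, and denote by $\OO$ its ring of holomorphic functions. Unless stated otherwise, series now have coefficients in $\OO$.

\subsection{Degree estimates}
Choose a frame $\ell_1,\ell_2,\dots$ of $z^{-3}\OO^n[z^{-1}]$, beginning with the $z^{-3}\p_\gamma$, such that each $W_p$ with $p\ge3$ is spanned by $z^{-2}L$ and some of the $\ell_i$. Put
\[y_i=\hat\ell_i,\qquad \deg y_i=\min\{p\ge3:\ell_i\in W_p\}-3.\]
Then $(v,y_1,y_2,\dots)$ are coordinates on $J^\infty_*$ over $M_0$. By (F1), for an integer $d\ge0$,
\begin{equation}\label{order}
\deg y_i\le d\quad\Longrightarrow\quad y_i\text{ is an $\OO$-linear function of }w_0,\dots,w_{d+r}.
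\end{equation}
The $v^\gamma$ and the $y_i$ of degree $0$ are coordinates on a finite-dimensional manifold $Y$, and there are submersions $J^{r+1}_*\to Y\to J^1_*$ over $M_0$.

For $f\in\OO[\lm]$ put $\nu(f)=\max(N(f)-3,0)$, with $\nu(0)=\infty$. For $p\ge3$ put
\[\fa_p=\{f\in\OO[\lm]:(W_p,f(D)L)=0\}.\]
This ideal contains a power of the characteristic polynomial of $\U$, so it is generated by a product of factors $\lm-u_i$. Refine the sequence of these generators to a sequence $g_0,g_1,\dots$ of such products, where $g_0$ generates $\fa_3$ and each $g_{i+1}/g_i$ is linear. The $g_i$ form an $\OO$-basis of $\fa_3$. The numbers $\nu(g_i)$ are positive and increase weakly to infinity. For $p>3$, the $g_i$ with $N(g_i)=p$ form a basis of $\fa_{p-1/b}/\fa_p$.

\begin{lem}\label{lem:K}
\begin{enumerate}
\item[(i)] $K_fy_i$ is an $\OO$-linear combination of the $y_k$ with $\deg y_k\le\deg y_i-\nu(f)$. If $f\in\fa_3$, then $K_fv=0$, $K_fy_i=(\ell_i,f(D)w)$ and $T_f=0$.
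\item[(ii)] For every $i$ we have $[\OO[\lm],g_i\OO[\lm]]\subset g_i\OO[\lm]$.
\item[(iii)] Let $m=\deg_\lm g_0$. On a dense open subset of $Y$, the fields $K_1,K_\lm,\dots,K_{\lm^{m-1}}$ are linearly independent and span an involutive distribution containing every $K_f$.
\item[(iv)] For $p>3$ consider the matrix $Q=(K_{g_i}y_k)$, where $N(g_i)=p$ and $\deg y_k=p-3$. Its rows are linearly independent at a generic point of $Y$.
\end{enumerate}
\end{lem}
Here and below a subscript on $K$ that is a power of $\lm$, including $1$, denotes the polynomial $f$.

\begin{proof}
(i) For $\nu(f)=0$ use \eqref{Kf} and (F2). Let $f\in\fa_3$. As $z^{-3}L\subset W_3$, we have $f(D)L\subset z^2L$. Hence $f(E)=0$, and $T_f=0$ by Proposition \ref{prop:T}. For $\ell\in W_p$ we get $K_f\hat\ell=(\ell,f(D)w)$. This vanishes if $p<N(f)$. Otherwise $A_f\ell=z^{-1}f(D)\ell\in W_{p+3-N(f)}$ by (F3), which is the required bound.

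(ii) Write $g_i=\prod_j(\lm-u_j)^{k_j}$. Since $K_{g_i}v=0$, \eqref{bracket} and \eqref{eig} give
\[[f,g_i]=g_i\Bigl(f'-\sum_jk_j\frac{f(\lm)-f(u_j)}{\lm-u_j}\Bigr).\]
For $h\in\OO[\lm]$ we have $[f,g_ih]=h[f,g_i]+g_i(K_f(h)-fh')$, and (ii) follows.

(iii), (iv) Work over $\KK$. The quotient $L/(L\cap W_p^\perp)$ is a finite-dimensional $\KK[\lm]$-module, with $\lm$ acting as $D$, and its annihilator is generated by $\fa_p$. Such a module contains a vector with the same annihilator. Represent it by a polynomial $w^0\in L$. Thus $(W_p,f(D)w^0)=0$ implies $f\in\KK\fa_p$. The matrices in question are polynomial in $w$, so it suffices to check their rank over $\KK$ at $w=w^0$.

Take $p=3$. If $\deg_\lm f<m$ and $K_f$ vanishes on $Y$ at $w^0$, then $f(E)=0$, and $(W_3,f(D)w^0)=0$ by \eqref{dl}. Hence $f=0$. The rest of (iii) follows from \eqref{bracket}, because $\fa_3$ acts trivially on $Y$. For $p>3$, a relation among the rows of $Q$ at $w^0$ gives a combination $f$ of the $g_i$ with $N(g_i)=p$ such that $(W_p,f(D)w^0)=0$. Again $f=0$.
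\end{proof}

Fix a point of the dense open set in (iii). By the Frobenius theorem it is the centre of a chart $B\times\Sigma$, a product of polydiscs with coordinates $(s,\sigma)$, in which the distribution is spanned by $\p/\p s_1,\dots,\p/\p s_m$. Define
\[\CC=\{h_1/h_2: h_1\in\OO(B\times\Sigma),\ 0\ne h_2\in\OO(\Sigma)\},\qquad \A=\CC[\,y_i:\deg y_i>0\,].\]
Let $\A_d\subset\A$ consist of the polynomials of weighted degree at most $d$, so that $\A_d=0$ for $d<0$. Each $\A_d$ is a free $\CC$-module of finite rank. By Lemma \ref{lem:K},
\begin{equation}\label{Kdeg}
K_f\A_d\subset\A_{d-\nu(f)}.
\end{equation}

\begin{lem}\label{lem:P}
If $F\in\A_d$ and $F'\in\A_{d'}$, then
\[P_fF\in\A_{d+3-\nu(f)},\qquad(\Gamma F,f(D)\Gamma F')\in\A_{d+d'+3-\nu(f)}.\]
\end{lem}
\begin{proof}
Say that an element of $\A\otimes H_-$ has degree at most $d$ if it is a sum of terms $F_0\ell$ with $\ell\in W_p\cap H_-$, $p\ge2$ and $F_0\in\A_{d+3-p}$. Let $\xi,\xi'$ have degrees at most $d,d'$. Terms with indices $p,q$ contribute to $(\xi,f(D)\xi')$ only if $p+q\ge\max(N(f),4)\ge\nu(f)+3$, by (F3). Hence
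\begin{equation}\label{pairdeg}
(\xi,f(D)\xi')\in\A_{d+d'+3-\nu(f)}.
\end{equation}
By \eqref{Gamma} and (F2), $\Gamma v^\gamma$ has degree at most $-1$, and $\Gamma y_i$ has degree at most $\deg y_i$. By the chain rule, $\Gamma F$ has degree at most $d$. This proves the second assertion.

Write $\Gamma F=\sum F_i\ell'_i$ with $\ell'_i\in W_{p_i}\cap H_-$ and $F_i\in\A_{d+3-p_i}$. Then $\Gamma F_i$, $\ell_i'$ and $\nabla_\gamma\ell_i'$ have degrees at most $d+3-p_i$, $p_i-3$ and $p_i-2$. The first assertion now follows from \eqref{Pf} and \eqref{pairdeg}.
\end{proof}

\subsection{The existence theorem}
We shall use the following elementary fact. Consider a linear system
\[\sum_ks_k\frac{\p F}{\p s_k}=\sum_ks_k(M_kF+b_k),\]
where the matrices $M_k$ are holomorphic on $B\times\Sigma$ and the vectors $b_k$ have entries in $\CC$. For each initial value $F|_{s=0}$ with entries in $\CC$, it has exactly one solution with entries in $\CC$. Indeed, it is a regular ordinary differential equation along each ray in $B$, and the denominators are constant along the rays. We call such a system \emph{radial}.

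\begin{lem}\label{lem:slice}
For every $i$ there is $\zeta_i\in\A_{\nu(g_i)}$ with $K_{g_i}\zeta_i=1$ and $K_{g_k}\zeta_i=0$ for $k>i$.
\end{lem}
\begin{proof}
Let $p=N(g_i)$, and let $Q$ be the matrix of Lemma \ref{lem:K}(iv). It is holomorphic on $Y$. For its entries we have
\[K_fK_{g_l}y_k=K_{[f,g_l]}y_k+K_{g_l}K_fy_k.\]
By Lemma \ref{lem:K}(i) and (ii), this gives $K_fQ=M_fQ+QM'_f$ for matrices $M_f,M'_f$ over $\OO$. So the derivatives $\p Q/\p s_k$ have the same form, with coefficients holomorphic on $B\times\Sigma$. Integrating along rays, we obtain
\[Q(s,\sigma)=\Psi(s,\sigma)\,Q(0,\sigma)\,\Psi'(s,\sigma)\]
with $\Psi,\Psi'$ holomorphic and invertible. Hence $Q(0,\sigma)$ has independent rows for generic $\sigma$, and $Q$ has a right inverse over $\CC$.

The operators $K_{g_l}$ are $\CC$-linear. We therefore obtain a $\CC$-linear combination $\zeta_i$ of the $y_k$ of degree $p-3$ such that $K_{g_l}\zeta_i=\delta_{li}$ whenever $N(g_l)=p$. If $N(g_l)>p$, then $K_{g_l}\zeta_i=0$ by \eqref{Kdeg}.
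\end{proof}

A \emph{cocycle} is an $\OO$-linear map $f\mapsto c_f$ from $\OO[\lm]$ to $\A$ such that
\[K_fc_h-K_hc_f=c_{[f,h]}.\]
It is enough to check this for $f,h\in\C[\lm]$. For any $F\in\A$, the map $f\mapsto K_fF$ is a cocycle.

\begin{lem}\label{lem:prim}
Let $c$ be a cocycle with $c_f\in\A_{d-\nu(f)}$ for all $f$. Then there is $F\in\A_d$ such that $c_f=K_fF$ for all $f$.
\end{lem}
\begin{proof}
By \eqref{Kdeg}, we may subtract $K_fF$ from $c_f$ for any $F\in\A_d$ without violating the hypothesis. Let $\mathfrak g_i=g_i\OO[\lm]$, and let $\A^{(i)}$ be the ring of elements of $\A$ killed by all $K_h$ with $h\in\mathfrak g_i$. By Lemma \ref{lem:K}(ii), $\A^{(i)}$ is stable under every $K_f$. By the same statement and the cocycle identity, if $c$ vanishes on $\mathfrak g_i$, then it takes values in $\A^{(i)}$.

\emph{Step 1.} The cocycle vanishes on $\mathfrak g_i$ as soon as $\nu(g_i)>d$. Suppose that it vanishes on $\mathfrak g_{i+1}$, and put
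\[F=\sum_{k\ge0}\frac{(-1)^k}{(k+1)!}\,\zeta_i^{k+1}K_{g_i}^kc_{g_i}.\]
By \eqref{Kdeg} the sum is finite and lies in $\A_d$. It belongs to $\A^{(i+1)}$, and $K_{g_i}F=c_{g_i}$. So $c_f-K_fF$ vanishes on $\mathfrak g_i$. By descending induction, we may assume that $c$ vanishes on $\mathfrak g_0=\fa_3$.

\emph{Step 2.} Let $X_k$ be the combination of $K_1,\dots,K_{\lm^{m-1}}$, with coefficients holomorphic on $B\times\Sigma$, that projects to $\p/\p s_k$. Let $c_k\in\A_d\cap\A^{(0)}$ be the same combination of the values of $c$. The bracket and the cocycle identity extend by the Leibniz rule to polynomials in $\lm$ with such coefficients. The bracket of the polynomials defining $X_k$ and $X_l$ acts trivially on $Y$, so it is a combination of the $g_i$. Hence
\[X_kc_l=X_lc_k,\qquad [X_k,X_l]=0\ \text{ on }\A^{(0)}.\]

Put $X=\sum s_kX_k$. In the monomial basis of $\A_d$, the equation $XF=\sum s_kc_k$ is radial. Let $F\in\A_d$ be its solution with $F|_{s=0}=0$. Only finitely many of the functions $K_{g_i}F$ can be nonzero. They vanish at $s=0$ and satisfy
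\[XK_{g_i}F=\sum_ks_k[X_k,K_{g_i}]F.\]
By Lemma \ref{lem:K}(ii), this is a homogeneous radial system for them. So they all vanish, and $F\in\A^{(0)}$.

For $h_l=X_lF-c_l$ we now compute
\[Xh_l=X_l\Bigl(\sum_ks_kc_k\Bigr)-X_lF-\sum_ks_kX_kc_l=-h_l.\]
Thus $X(s_lh_l)=0$, and $s_lh_l$ vanishes at $s=0$, so $h_l=0$. This proves $K_fF=c_f$ for $\deg_\lm f<m$. For $f\in\fa_3$ both sides vanish, so the equality holds for all $f$.
\end{proof}

\begin{thm}\label{thm:exist}
Let $M$ be any generalized Frobenius manifold, and let $r$ be the integer of Proposition \ref{prop:filt}. Every point of a dense open subset of $J^{r+1}(M)$ has a neighbourhood $\mathcal N$ over which the loop equation has a solution
\[\Delta\F=\sum_{g\ge1}\ve^{2g-2}\F_g,\]
where $\F_g$ is a polynomial in $v^{(r+2)},\dots,v^{(3g-2+r)}$ with coefficients meromorphic on $\mathcal N$.

More precisely, one can take $\F_g\in\A_{3g-3}$, and any functions $\F_h\in\A_{3h-3}$, $h<g$, that solve the equation in genera less than $g$ extend to such a solution.
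\end{thm}
\begin{proof}
Take for $\mathcal N$ the preimage of $B\times\Sigma$ in $J^{r+1}_*$. These sets cover a dense open subset of $J^{r+1}(M)$. By \eqref{order}, the elements of $\A_{3g-3}$ have the stated form. So it suffices to prove the last assertion.

The genus one equation is $K_f\F_1=T_f$. By \eqref{Tcoc}, $T$ is a cocycle, and $T_f\in\A_{-\nu(f)}$ by Lemma \ref{lem:K}(i). Lemma \ref{lem:prim} gives a solution $\F_1\in\A_0$.

Let $g\ge2$, and suppose that $\F_h\in\A_{3h-3}$ has been found for $h<g$. By \eqref{Pexp}, the genus $g$ equation is
\[K_f\F_g=c_f:=P_f\F_{g-1}+\frac12\sum_{h=1}^{g-1}(\Gamma\F_h,f(D)\Gamma\F_{g-h}).\]
By Lemma \ref{lem:P}, $c_f\in\A_{3g-3-\nu(f)}$.

That $c$ is a cocycle is \cite[Lemma 3.14]{LQWZ}, and we recall the argument. Put $\Phi=\exp\sum_{h<g}\ve^{2h-2}\F_h$, and write $\LL_f$ for the operator $K_f-T_f-\ve^2P_f$. For $f,f_1\in\C[\lm]$,
\[\LL_f\Phi=-\bigl(\ve^{2g-2}c_f+O(\ve^{2g})\bigr)\Phi,\qquad
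\LL_{f_1}\LL_f\Phi=-\bigl(\ve^{2g-2}K_{f_1}c_f+O(\ve^{2g})\bigr)\Phi,\]
where the second formula uses $K_{f_1}\F_1=T_{f_1}$. The cocycle identity now follows from \eqref{vir}. Lemma \ref{lem:prim} provides $\F_g\in\A_{3g-3}$, and the induction is complete.
\end{proof}

\subsection{The uniqueness theorem}

\begin{lem}\label{lem:span}
If the fields $K_f$ span the tangent space of $J^1_*$ at some point, then $M$ is semisimple.
\end{lem}
\begin{proof}
Fix any value of $w_1$. The map $\delta\mapsto\omega(\delta)\bmod z^2$ identifies the tangent space with $\C^n[z]/(z^2)$, and it sends $K_f$ to $f(D)w$. So $D$ has a cyclic vector on $\C^n[z]/(z^2)$, and each of its eigenspaces there is one-dimensional.

Let $u$ be an eigenvalue of $\U$. Since $z\ker(\U-u)\subset\ker(D-u)$, the space $\ker(\U-u)$ is spanned by a single vector $x$. Its orthogonal complement is $\operatorname{im}(\U-u)$. If $u$ is a multiple eigenvalue, then $x\in\operatorname{im}(\U-u)$, so $\langle x,x\rangle=0$. Also $\langle x,\mu x\rangle=0$, because $\mu$ is skew-symmetric. Hence $(\mu+\frac32)x=(\U-u)y$ for some $y$. But then $zx$ and $x-zy$ are independent eigenvectors of $D$, a contradiction.

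So $\U$ has simple spectrum at the given point, and therefore generically. At such points the Frobenius algebra is generated by $E$ and is semisimple.
\end{proof}

\begin{thm}\label{thm:unique}
The solution of the loop equation is unique up to additive constants if and only if $M$ is semisimple.

If $M$ is not semisimple, then $\dim\Sigma\ge1$ in every chart used above. For each solution given by Theorem \ref{thm:exist}, each $g\ge1$ and each holomorphic function $h$ on $\Sigma$, there is another such solution with the same terms in genera less than $g$ and with genus $g$ term $\F_g+h(\sigma)$.
\end{thm}
\begin{proof}
Uniqueness in the semisimple case is \cite[Theorem 3.9]{LQWZ}, and \cite{DZ} for flat unity. If $\dim\Sigma=0$, the $K_f$ span the tangent spaces of $B\times\Sigma$. They then span those of its image in $J^1_*$, and $M$ is semisimple by Lemma \ref{lem:span}. Finally, $h(\sigma)$ lies in $\A_0$ and is killed by every $K_f$. So $\F_1,\dots,\F_{g-1},\F_g+h(\sigma)$ solve the equation up to genus $g$, and they extend to a full solution by Theorem \ref{thm:exist}.
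\end{proof}

\section{Example: a non-semisimple manifold with non-flat unity}

We lift the one-dimensional example $F=v^4/12$ of \cite{LQZ,LQWZ} to the algebra of dual numbers. For lifts of this kind see \cite{CMS}. In flat coordinates $(a,b)$ the result is
\[F=\tfrac13a^3b,\qquad \eta=2\,da\,db,\qquad E=\tfrac12(a\p_a+b\p_b),\qquad e=\frac1{2a}\p_a-\frac b{2a^2}\p_b.\]
Here $\mu=0$, and $\U$ has the double eigenvalue $a^2$, so the manifold is nowhere semisimple. The first component of $w_0$ is $-1/(4a^2a_x)$. From \eqref{Kf} and \eqref{trace} we get
\[K_f\log(ab)=-f'(a^2),\qquad K_f\log(a^2a_x)=-\tfrac32f'(a^2),\qquad T_f=-\tfrac18f'(a^2).\]
Hence, for any holomorphic function $h$, the genus one equation is solved by
\[\F_1=\frac1{12}\log(a^2a_x)+h\Bigl(\frac{b^3}{a\,a_x^2}\Bigr).\]
Since $r=0$, Theorem \ref{thm:exist} extends each of these functions, near a generic point, to a solution in all genera with $\F_g$ of order at most $3g-2$.

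\section{Conclusion}

The loop equation of a generalized Frobenius manifold can always be solved near a generic point, and semisimplicity is exactly the condition under which it determines its solution.

We have not proved the order bound $3g-2$ for every $M$. Our proof gives it whenever the filtration $W_p=z^{-p}L$ satisfies (F3), but this can fail. Take $F=\frac12a^2b$ and $E=a\p_a+(1-d)b\p_b$ with $d^2-2d+45=0$, and let $f=(\lm-a)^3$. A direct computation gives $f(D)L\subset z^3L$ and $f(D)z^{-2}L\not\subset zL$, contrary to (F3). This is the reason for the construction in Sect.\,3. We know of no manifold for which the bound $3g-2$ itself is false.

We also make no claim that the deformations of the Principal Hierarchy defined by our solutions are polynomial. In the non-semisimple case, it is natural to ask which choices of the free functions in Theorem \ref{thm:unique}, if any, have this property.

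\end{document}
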